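\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\vph}{\varphi}
\newcommand{\lap}{\Delta}
\newcommand{\downto}{\downarrow}

\title{\sc a short proof of uniqueness for ricci flows from radon measures on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 8pt
\parindent 0pt
\maketitle

\begin{abstract}
Topping and Yin proved that a complete conformal Ricci flow on a surface is determined by the Radon measure that it attains weakly as initial data. We give a short proof, consisting of one maximum principle argument that works on every surface. Together with their earlier existence theorem, it recovers their well-posedness theorem in full.
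\end{abstract}

\section{Introduction}

Let $M$ be a connected smooth surface without boundary, carrying a conformal structure. It need be neither compact nor orientable. A \emph{conformal Ricci flow} is a smooth family of metrics $g(t)$ in the given conformal class with
\[
\partial_t g=-2K_g\,g,
\]
where $K$ denotes Gauss curvature. It is \emph{complete} if each $g(t)$ is complete. If $g_0$ is a fixed conformal metric, with Laplacian $\lap$ and curvature $K_0$, then the equation for $g(t)=u(t)g_0$ reads
\begin{equation}\label{RF}
\partial_t u=\lap\log u-2K_0 .
\end{equation}
A flow defined for small $t>0$ \emph{attains} a (nonnegative) Radon measure $\mu$ if its volume measures satisfy
\[
\lim_{t\downto0}\int_M\xi\,d\mu_{g(t)}=\int_M\xi\,d\mu
\qquad\text{for all }\xi\in C_c^0(M).
\]

On closed surfaces, the theory for smooth initial metrics is due to Hamilton \cite{Ham} and Chow \cite{Chow}. Rough initial data is covered there by the work of Guedj and Zeriahi \cite{GZ} and of Di Nezza and Lu \cite{DL} on K\"ahler Ricci flow. On an arbitrary surface, Giesen and Topping \cite{GT} constructed an instantaneously complete flow from any smooth metric, and Topping \cite{Top} showed that it is unique. Topping and Yin then treated nonatomic Radon measures, proving existence in \cite{TYex} and uniqueness in \cite{TYun}. The outcome is the following theorem, in which $\tilde M$ is the universal cover of $M$, $\tilde\mu$ is the lift of $\mu$, and $D$ is the unit disc.

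\begin{thm}[Existence and uniqueness, {\cite[Theorem 1.1]{TYun}}]\label{main}
Let $\mu$ be a Radon measure on $M$ that gives zero mass to every point, and set
\[
T=\begin{cases}
\infty & \text{if }\tilde M=D,\\
\frac1{4\pi}\tilde\mu(\tilde M) & \text{if }\tilde M=\R^2,\\
\frac1{8\pi}\tilde\mu(\tilde M) & \text{if }\tilde M=S^2.
\end{cases}
\]
There is a complete conformal Ricci flow $g(t)$ on $M$, $t\in(0,T)$, that attains $\mu$. Every complete conformal Ricci flow $\hat g(t)$ on $M$, $t\in(0,\hat T)$, that attains $\mu$ has $\hat T\le T$ and agrees with $g(t)$ on $(0,\hat T)$. If $0<T<\infty$, then $\mu_{g(t)}(M)=(1-\frac tT)\mu(M)$ for all $t\in(0,T)$.
\end{thm}

When $T=0$, the content of the theorem is that no flow attains $\mu$.

The purpose of this paper is to give a short proof of Theorem \ref{main}. As in \cite{TYun}, existence on the universal cover is quoted from \cite{TYex}, and the work lies in proving uniqueness.

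The proof in \cite{TYun} distinguishes the three possible universal covers. On the disc and the plane it constructs auxiliary complete flows on an exhaustion by discs, and uses their potentials to show that their limit is a maximal solution. It then identifies an arbitrary complete flow with the maximal one, using an integral estimate from \cite{Top} on the disc and a variant of an estimate from \cite{RVE} on the plane. The sphere needs a separate argument, adapted from \cite{DL}, which involves the Brezis--Merle inequality and an equation of Kazdan--Warner type.

We instead compare two flows $g(t)=u(t)g_0$ and $\hat g(t)=v(t)g_0$ directly on $M$, through the function $w=\int_0^t\log(v/u)$. The initial measure cancels from the equation for $w$, which is
\[
\lap w=u\,(e^{\partial_t w}-1).
\]
The main observation is that if $g_0$ is a rescaled time slice of $g(t)$ itself, then $g_0$ is complete with curvature bounded below, and $u\ge t$. The second fact makes $tf$ a supersolution whenever $f\ge0$ and $\lap f\le e^f-1$. The first provides such functions $f$ that blow up at the boundary of a large domain while being small at a given point. This forces $w\le0$, and exchanging the two flows gives $w=0$.

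No auxiliary flow, case distinction or earlier uniqueness theorem is needed. Beyond Weyl's lemma and the mean value inequality, the uniqueness argument uses only Chen's lower curvature bound and a smoothed distance function. In particular it also gives a new proof of the theorem of \cite{Top}.

Several ingredients have earlier sources. From \cite[Section 2]{TYun}, which builds on \cite{GZ,DL}, we take the use of potentials, the monotonicity of $u/t$, and the treatment of $t=0$ by a time shift and the mean value inequality. For nonlinear diffusion with measure data, the comparison of time-shifted potentials goes back at least to Pierre \cite{Pierre}. The function $f$ is a barrier of the kind used by Keller \cite{Keller}, Osserman \cite{Oss}, and Cheng and Yau \cite{CY}. Grillo, Muratori and Punzo \cite{GMP} relate uniqueness for fast diffusion on manifolds to semilinear elliptic equations by integrating in time, for data attained in $L^1_{loc}$. The closest recent work is that of Huang and Peng \cite{HP} on Chern--Ricci flow, which also combines potentials, Chen's estimate and cut-off functions for a complete reference metric. Their initial metric is smooth, is attained smoothly, and is dominated by a multiple of the reference metric.

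We prove the inequality $w\le0$ in Section \ref{comp_sect} and deduce Theorem \ref{main} in Section \ref{main_sect}. The ordering theorem for possibly incomplete flows \cite[Theorem 1.2]{TYun} is a separate statement that we do not revisit.

\section{Comparison of potentials from weak initial data}\label{comp_sect}

This section is devoted to the following result. The quotient of two conformal metrics is regarded as a positive function on $M$.

\begin{thm}[Comparison of potentials]\label{comp}
Let $g(t)$ and $\hat g(t)$, $t\in(0,\tau]$, be complete conformal Ricci flows on $M$ that attain the same Radon measure $\mu$. Then for each $t\in(0,\tau]$,
\[
\int_0^t\log\frac{\hat g(s)}{g(s)}\,ds\le0
\]
almost everywhere on $M$, the integral being absolutely convergent almost everywhere.
\end{thm}

B.-L. Chen \cite[Corollary 2.3]{Chen} proved that a complete Ricci flow on a surface over a time interval $[s,t]$ satisfies $K_{g(t)}\ge-\frac1{2(t-s)}$. Letting $s\downto0$, we see that both of our flows satisfy $K\ge-\frac1{2t}$. We take as background metric
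\[
g_0:=\frac{g(\tau)}{\tau},
\]
which is complete and has $K_0\ge-\frac12$, and we write $g(t)=u(t)g_0$ and $\hat g(t)=v(t)g_0$. Since $\partial_t\log(u/t)=-2K_g-\frac1t\le0$, the quotient $u/t$ is nonincreasing in $t$, and the same holds for $v/t$. As $u(\tau)=\tau$, this gives
\begin{equation}\label{lower}
u(t)\ge t\qquad\text{and}\qquad v(t)\ge t\,\frac{v(\tau)}{\tau}
\qquad\text{for all }t\in(0,\tau].
\end{equation}

The first lemma constructs the function $w$ of the introduction, along with versions of it in which $\hat g$ is delayed by a time $\de$. The delay turns weak attainment of the initial data into a locally uniform upper bound.

\begin{lem}[Construction of a relative potential]\label{pot}
There are smooth functions $w_\de:M\times(\de,\tau]\to\R$, for $\de\in[0,\tau)$, with the following properties.
\begin{enumerate}
\item[(1)] For each $t\in(0,\tau]$ we have $w_0(t)=\int_0^t\log(v/u)\,ds$ almost everywhere, and $w_\de(t)\to w_0(t)$ at every point as $\de\downto0$.
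\item[(2)] Throughout $M\times(\de,\tau]$,
\begin{equation}\label{weq}
\partial_t w_\de=\log\frac{v(t-\de)}{u(t)}
\qquad\text{and}\qquad
\lap w_\de=v(t-\de)-u(t)-2\de K_0 .
\end{equation}
\item[(3)] If $\de>0$ and $A\subset M$ is compact, then
\[
\limsup_{t\downto\de}\ \max_A w_\de(t)\le\de(1-\log\de).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Because the flows attain $\mu$, the integrals of $u(t)$ and $v(t)$ over any compact set are bounded for $t\in(0,\tau]$. Combining $\log u\le u$ and $\log v\le v$ with \eqref{lower}, we find that $\log u$ and $\log v$ are integrable over $A\times(0,\tau]$ for every compact $A$. Hence
\[
\vph(t):=\int_0^t\log u(s)\,ds
\qquad\text{and}\qquad
\psi(t):=\int_0^t\log v(s)\,ds
\]
converge absolutely almost everywhere, lie in $L^1_{loc}(M)$, and tend to zero in $L^1_{loc}(M)$ as $t\downto0$.

Multiply \eqref{RF} by $\xi\in C_c^\infty(M)$, integrate over $M\times[s,t]$, and let $s\downto0$. The result is
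\[
\int_M\vph(t)\,\lap\xi\,d\mu_{g_0}
=\int_M\big(u(t)+2tK_0\big)\,\xi\,d\mu_{g_0}-\int_M\xi\,d\mu .
\]
The same identity holds with $\psi$ and $v$ in place of $\vph$ and $u$. Define
\[
w_\de(t):=\psi(t-\de)-\vph(t).
\]
On subtracting the two identities, $\mu$ cancels, and we obtain the second equation of \eqref{weq} in the sense of distributions. Its right-hand side is smooth, so by Weyl's lemma $w_0(\tau)$ has a smooth representative. The formula
\[
w_\de(t)=w_0(\tau)-\int_{t-\de}^\tau\log v(s)\,ds+\int_t^\tau\log u(s)\,ds
\]
then provides representatives of all the $w_\de(t)$ that are smooth jointly in $(x,t,\de)$. This proves (1) and (2).

For (3), fix $\de>0$. By \eqref{lower} and \eqref{weq},
\[
w_\de(t)\le\psi(t-\de)+t(1-\log t)\quad\text{a.e.}
\qquad\text{and}\qquad
\lap w_\de(t)\ge-u(t)-2\de K_0 .
\]
After splitting $A$ into finitely many compact pieces, we may assume that it lies in an isothermal chart. Let $A'$ be a compact neighbourhood of $A$ in that chart. Since $u$ is bounded on $A'\times[\de,\tau]$, the Euclidean Laplacian of $w_\de(t)$ is at least $-C$ on $A'$, with $C\ge0$ independent of $t\in(\de,\tau]$. For $x\in A$, we apply the mean value inequality to the subharmonic function $y\mapsto w_\de(y,t)+\frac C4|y-x|^2$ on the coordinate disc $B_r(x)$. For all $r>0$ small enough that these discs lie in $A'$, this gives
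\[
\max_A w_\de(t)\le t(1-\log t)+\frac1{\pi r^2}\int_{A'}|\psi(t-\de)|\,dy+\frac{Cr^2}8 .
\]
Now let $t\downto\de$, and then $r\downto0$.
\end{proof}

The second lemma deals with spatial infinity. It uses the following standard fact \cite[Chapter I, Theorem 4.2]{SY}: on a complete Riemannian manifold with Ricci curvature bounded below, there is a smooth proper function $\rho\ge0$ for which $|\nabla\rho|$ and $|\lap\rho|$ are bounded. (On a closed manifold one can take $\rho\equiv0$.)

\begin{lem}[Construction of a barrier]\label{bar}
Given $x_0\in M$ and $\ep>0$, there exist a relatively compact open set $\Omega\ni x_0$ and a smooth function $f:\Omega\to[0,\infty)$, with compact sublevel sets, such that
\[
f(x_0)\le\ep\qquad\text{and}\qquad\lap f\le e^f-1 .
\]
\end{lem}

\begin{proof}
Take $\rho$ as above for $(M,g_0)$, and choose $C>0$ with $|\nabla\rho|^2\le C$ and $\lap\rho\le C$. For $a\in(0,1)$ define
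\[
\eta:=1-a\rho,\qquad\Omega:=\{\eta>0\},\qquad f:=\log\frac{1+4Ca}{\eta^2}.
\]
Because $\rho$ is proper, $\Omega$ is relatively compact and the sublevel sets of $f$ are compact. On $\Omega$ we have $0<\eta\le1$, so $f\ge0$ and
\[
\lap f=\frac{2a\lap\rho}{\eta}+\frac{2a^2|\nabla\rho|^2}{\eta^2}
\le\frac{4Ca}{\eta^2}=e^f-\frac1{\eta^2}\le e^f-1 .
\]
If $a$ is small enough, then $x_0\in\Omega$ and $f(x_0)\le\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Fix $x_0\in M$ and $\ep>0$, and take $\Omega$ and $f$ from Lemma \ref{bar}. Every sufficiently small $\de\in(0,\tau)$ satisfies
\begin{equation}\label{small}
\de(1-\log\de)<\ep\sqrt\de
\qquad\text{and}\qquad
4\de\sup_\Omega|K_0|<\ep\sqrt\de .
\end{equation}

{\bf Claim:} For such $\de$, the function
\[
Z:=w_\de-tf-\ep\sqrt t
\]
is negative throughout $\Omega\times(\de,\tau]$.

\emph{Proof of Claim:}
Apply Part (3) of Lemma \ref{pot} with $A=\overline\Omega$. By the first inequality of \eqref{small}, and because $f\ge0$, there is $t_1\in(\de,\tau)$ such that $Z<0$ on $\Omega\times(\de,t_1]$. On $\overline\Omega\times[t_1,\tau]$ the function $w_\de$ is bounded. Since $f$ has compact sublevel sets, $\{Z\ge0\}$ is therefore a compact subset of $\Omega\times(t_1,\tau]$.

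Suppose that this set is nonempty, and choose a point $(x,t)$ in it with $t$ minimal. Then $Z(x,t)=0$, and $Z\le0$ on $\Omega\times(\de,t]$. At $(x,t)$ we thus have
\[
\partial_tZ\ge0\qquad\text{and}\qquad\lap Z\le0 .
\]
By \eqref{weq}, the first of these inequalities tells us that
\[
\frac{v(t-\de)}{u(t)}\ge\exp\Big(f+\frac{\ep}{2\sqrt t}\Big)\ge e^f+\frac{\ep}{2\sqrt t}.
\]
We insert this into the formula for $\lap w_\de$. Using $u(t)\ge t$, then the second inequality of \eqref{small}, and then Lemma \ref{bar}, we obtain at $(x,t)$ that
\begin{align*}
\lap w_\de
&\ge u(t)\Big(e^f-1+\frac{\ep}{2\sqrt t}\Big)-2\de K_0\\
&\ge t(e^f-1)+\frac{\ep\sqrt t}{2}-2\de K_0\\
&>t(e^f-1)\ \ge\ t\lap f .
\end{align*}
This says that $\lap Z>0$, which is a contradiction.
\hfill\textit{End of proof of Claim.}

At $x_0$, the claim gives $w_\de(x_0,t)<\ep(t+\sqrt t)$ for $t\in(\de,\tau]$. Letting $\de\downto0$ yields $w_0(x_0,t)\le\ep(t+\sqrt t)$ for all $t\in(0,\tau]$. The function $w_0$ does not depend on $x_0$ or $\ep$, which were arbitrary, so $w_0\le0$. By Part (1) of Lemma \ref{pot}, this is the required inequality.
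\end{proof}

\section{Proof of the main theorem}\label{main_sect}

\subsection{Uniqueness}

\begin{thm}[Uniqueness on a common time interval]\label{uniq}
Two complete conformal Ricci flows on $M$ that attain the same Radon measure agree for as long as both are defined.
\end{thm}

\begin{proof}
Suppose that $g(t)$ and $\hat g(t)$ are both defined on $(0,\tau]$. The statement of Theorem \ref{comp} involves no background metric, and its hypotheses are symmetric in the two flows. Applying it in both orders shows that, for each $t\in(0,\tau]$, the integral $\int_0^t\log(\hat g/g)\,ds$ vanishes almost everywhere. The smooth function $\int_t^\tau\log(\hat g/g)\,ds$ therefore vanishes identically. Differentiating in $t$ gives $\hat g=g$.
\end{proof}

\begin{rmk}[Preservation of symmetry]\label{sym}
Suppose that $g(t)$ is a complete conformal Ricci flow attaining $\mu$, and that $\gamma$ is a conformal diffeomorphism, possibly orientation reversing, that preserves $\mu$. Then $\gamma^*g(t)$ is another such flow, so $\gamma^*g(t)=g(t)$.
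\end{rmk}

\subsection{Existence and the maximal time}

It remains to combine Theorem \ref{uniq} with the following result, which has not been used so far.

\begin{thm}[Existence, {\cite[Theorem 1.2]{TYex}}]\label{exist}
Let $M$ be $D$, $\R^2$ or $S^2$, let $\mu$ be a nonzero Radon measure on $M$ that gives zero mass to every point, and define $T$ as in Theorem \ref{main}. Then some complete conformal Ricci flow $g(t)$, $t\in(0,T)$, attains $\mu$. If $T<\infty$, it satisfies $\mu_{g(t)}(M)=(1-\frac tT)\mu(M)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
A flow on $M$ is complete if and only if its lift to $\tilde M$ is complete. It attains $\mu$ if and only if its lift attains $\tilde\mu$, because a partition of unity reduces both statements to test functions supported in small discs.

Suppose first that $T=0$. Then $\tilde\mu=0$, and $\tilde M$ is $\R^2$ or $S^2=\R^2\cup\{\infty\}$. By Remark \ref{sym}, a complete flow on $\tilde M$ attaining $\tilde\mu$ would be invariant under $x\mapsto2x$. This is impossible, since that map multiplies the metric at the origin by $4$. Hence no complete flow on $M$ attains $\mu$, as required.

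Now suppose that $T>0$. If $\mu\neq0$, then Theorem \ref{exist} provides a complete flow $G(t)$ on $\tilde M$, $t\in(0,T)$, attaining $\tilde\mu$. If $\mu=0$, then $\tilde M=D$ and we take $G(t)=2th$, where $h$ is the Poincar\'e metric of curvature $-1$. By Remark \ref{sym}, $G(t)$ is invariant under deck transformations. It therefore descends to a complete flow $g(t)$ on $M$ that attains $\mu$.

If $T<\infty$, then $0<\tilde\mu(\tilde M)<\infty$, so the covering has finite degree. Dividing the volume formula for $G(t)$ by this degree gives $\mu_{g(t)}(M)=(1-\frac tT)\mu(M)$.

Finally, let $\hat g(t)$, $t\in(0,\hat T)$, be any complete conformal Ricci flow attaining $\mu$. By Theorem \ref{uniq}, it agrees with $g(t)$ for $t<\min\{T,\hat T\}$. If we had $\hat T>T$, then $T$ would be finite, and Fatou's lemma would give
\[
0<\mu_{\hat g(T)}(M)\le\liminf_{t\uparrow T}\mu_{g(t)}(M)=0 .
\]
Thus $\hat T\le T$, which completes the proof.
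\end{proof}

\end{document}
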